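\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}^{d-1}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sym}{\nabla^{\mathrm{s}}}
\newcommand{\pt}{\partial_t}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\dd x}
\newcommand{\dt}{\dd t}
\newcommand{\dV}{\dd V_t}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\intt}{\int_0^\tau\!\!}
\allowdisplaybreaks

\begin{document}

\title[Two-phase flow with $90^\circ$ contact angle: a short proof]
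{A short proof of weak-strong uniqueness for two-phase Navier--Stokes flow
with ninety degree contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two immiscible incompressible fluids of equal viscosity in a bounded
domain, with surface tension, complete slip at the wall, and a ninety degree
contact angle. Hensel and Marveggio (J.\ Math.\ Fluid Mech.~24, 2022) proved
weak-strong uniqueness and stability for varifold solutions of this problem in
the plane. Most of their argument serves to extend the normal of the strong
interface to a vector field tangent to the wall.

We give a short and self-contained proof in which this extension is defined by
one formula, with no gluing of local constructions at the contact set. The proof
also works in three dimensions, where their result was conditional. In addition,
we show that one of the stability estimates in their statement requires the
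initial phases to be close, and we prove it under this condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Interfaces between fluids may change their topology, so that a description for
all times calls for weak solutions. A weak-strong uniqueness principle asserts
that these agree with the classical solution for as long as the latter exists.
For two Navier--Stokes fluids with surface tension filling $\R^d$, global
varifold solutions were constructed by Abels~\cite{Abels}, and weak-strong
uniqueness is due to Fischer and Hensel~\cite{FH}. Their relative entropy, which
has a precursor in the work of Jerrard and Smets~\cite{JS}, compares the normal
of the weak interface with an extension $\xi$ of the normal of the strong one.
Fischer, Hensel, Laux and Simon~\cite{FHLS} developed this idea into a method of
calibrations for multiphase mean curvature flow.

Hensel and Marveggio~\cite{HM} treated the fluid problem in a bounded domain,
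for equal viscosities and an interface meeting the wall orthogonally. They
construct $\xi$ for $d=2$; for $d=3$ its existence is a hypothesis of their
result. For mean curvature flow with a general contact angle, see the related
works of Hensel and Laux~\cite{HL} and of Hensel and Moser~\cite{HMo}, where the
construction of the calibration is again planar.

The purpose of the present work is to give a much shorter proof of the main
theorem of~\cite{HM}, valid for $d\in\{2,3\}$. No result of the papers just
mentioned is used. All references to statements in~\cite{HM} are to the arXiv
version of December 2021.

\subsection{The two-phase fluid model}
Let $\Om\subset\R^d$ be a bounded domain with smooth boundary and inner unit
normal $\nu$. The fluids occupy open sets $\Om^\pm(t)$ separated by an interface
$I(t)$. We write $\chi$ for the indicator of $\Om^+$, $n$ for the unit normal of
$I$ pointing into $\Om^+$, and $H=-\dv_I n$ for the mean curvature. Given
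constants $\rho^\pm,\mu,\sigma>0$, put $\rho(\chi)=\rho^+\chi+\rho^-(1-\chi)$.
With $\sym$ denoting the symmetric gradient, the equations are
\begin{align*}
\pt(\rho(\chi)v)+\dv(\rho(\chi)v\otimes v)
&=-\nabla p+\dv(2\mu\sym v)+\sigma Hn\,|\nabla\chi|,\\
\dv v&=0,\qquad \pt\chi+v\cdot\nabla\chi=0.
\end{align*}
On $\partial\Om$ one requires $v\cdot\nu=0$ and $(\sym v)\nu\parallel\nu$, and on
the contact set $I(t)\cap\partial\Om$ one requires $n\cdot\nu=0$. In a varifold
solution, the interfacial energy and the surface tension force are expressed
through a measure $V_t$ on $\cOm\times\Ss$, which may carry multiplicity and may
charge the wall. Precise definitions are given in Subsection~\ref{sub:def}.

\subsection{Weak-strong uniqueness: what is simplified}
We keep the error functionals of~\cite{FH,HM} and the conditions on $\xi$
identified there. The main difficulty is that $\xi$ has to equal $n$ on the
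interface, be tangent to the wall, have two bounded derivatives, and be
approximately transported by the fluid. In~\cite[Sections~4--6]{HM}, a
neighborhood of each contact point is divided into five wedges. Two expansions
are matched by means of compatibility conditions, interpolated with singular
cutoffs, and then glued to an interior construction.

We use instead a projection $x\mapsto\bar x$ onto the interface which
\emph{maps the wall into the wall}, and obtain $\xi$ by normalizing and cutting
off the field
\begin{equation}\label{eq:idea}
n(\bar x)-\Big(\big(\nu(x)-\nu(\bar x)\big)\cdot n(\bar x)\Big)\,\nu(x),
\end{equation}
where $\nu$ is extended smoothly. On the interface $x=\bar x$, so this field
equals $n$. On the wall $\bar x$ is a contact point, so
$\nu(\bar x)\cdot n(\bar x)=0$ and the field is tangent. The transport
conditions require no computation with~\eqref{eq:idea}: the residuals vanish on
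the interface because the fluid carries it, and they are Lipschitz along the
fibers of the projection.

Such projections are classical. They come from tubular neighborhoods of neat
submanifolds~\cite[Chapter~4]{Hirsch}, and wall-adapted coordinates were used for
contact angle problems by Vogel~\cite{Vogel}, Abels and Moser~\cite{AM}, and
Moser~\cite{Moser}. The correction in~\eqref{eq:idea} is in the spirit of
blending-function interpolation~\cite{Gordon}.

The remaining steps become shorter as well. We compute the relative entropy
inequality entirely on the varifold, so that multiplicity and boundary mass need
no separate treatment. The weight constructed in~\cite[Section~7]{HM} is replaced
by a distance function. Finally, the slicing estimate of~\cite[Lemma~20]{FH}
and~\cite[Lemma~12]{HM} is reduced to a pointwise inequality on a box.

\section{Main results}

\subsection{Weak-strong uniqueness and stability}
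Initial data are marked by a superscript~$0$.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and let $\Om\subset\R^d$ be a bounded smooth domain. Let
$(\chi_u,u,V)$ be a varifold solution on $[0,T_w)$ and $(\chi_v,v)$ a strong
solution on $[0,T_s)$, $T_s\le T_w$, in the sense of
Definitions~\ref{def:var} and~\ref{def:strong}. Fix $T\in(0,T_s)$. Let $E$ be the
relative entropy~\eqref{eq:E} formed with any admissible extension $\xi$, and let
$E_{\mathrm{vol}}$ be the bulk error~\eqref{eq:Evol}.

There are constants $C,\varepsilon>0$, independent of the varifold solution, such
that for almost every $t\in[0,T]$
\begin{align}
\label{eq:stab}
E(t)+E_{\mathrm{vol}}(t)&\le Ce^{Ct}\big(E(0)+E_{\mathrm{vol}}(0)\big),\\
\label{eq:stab2}
E(t)&\le Ce^{Ct}E(0)
\qquad\text{if }\|\chi_u^0-\chi_v^0\|_{L^1(\Om)}\le\varepsilon.
\end{align}
If the two solutions have the same initial data, then for almost every
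$t\in[0,T_s)$
\begin{equation}\label{eq:unique}
\chi_u(\cdot,t)=\chi_v(\cdot,t),\quad u(\cdot,t)=v(\cdot,t)\ \text{ a.e.\ in }\Om,
\qquad V_t=|\nabla\chi_u|\llcorner\Om\otimes\delta_{\nabla\chi_u/|\nabla\chi_u|}.
\end{equation}
\end{theorem}

For $d=2$ this is~\cite[Theorem~1]{HM}, with one necessary correction.
There,~\eqref{eq:stab2} is stated without a condition on the initial phases,
although the Gronwall argument given for it yields~\eqref{eq:stab}. Without such
a condition~\eqref{eq:stab2} is false; a counterexample is given in
Appendix~\ref{app}.

\subsection{Stability by relative entropy}
From now on $T$ and the strong solution, with interface $I_v$, are fixed. We set
$D_t:=\pt+v\cdot\nabla$ and
\[
\Sigma(t):=I_v(t)\cup\partial\Om,\quad
d_I(x,t):=\min\{1,\dist(x,I_v(t))\},\quad
d_\Sigma(x,t):=\dist(x,\Sigma(t)).
\]
A vector field is called \emph{tangential} if its normal component vanishes on
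$\partial\Om$.

\begin{definition}[Extensions of the normal]\label{def:xi}
A field $\xi\colon\cOm\times[0,T]\to\R^d$ is an \emph{admissible extension} if it
is tangential, $\sup_t\|\xi(\cdot,t)\|_{W^{2,\infty}(\Om)}<\infty$, and
\[
\xi=n\ \text{ on }I_v,\qquad |\xi|\le 1-c\,d_I^2\ \text{ for some }c>0.
\]
It is \emph{transported} if moreover $\xi\in C^1(\cOm\times[0,T])$ and, on
$\cOm\times[0,T]$,
\begin{equation}\label{eq:transported}
R:=D_t\xi+(\Id-\xi\otimes\xi)(\nabla v)^\tr\xi=O(d_I),
\qquad D_t|\xi|^2=O(d_I^2).
\end{equation}
\end{definition}

Writing $\rho_u:=\rho(\chi_u)$ and $\rho_v:=\rho(\chi_v)$, we define
\begin{align}
\label{eq:E}
E(t)&:=\into\tfrac12\rho_u|u-v|^2\dx
+\sigma\int_{\cOm\times\Ss}(1-s\cdot\xi)\dV(x,s),\\
\label{eq:Evol}
E_{\mathrm{vol}}(t)&:=\into|\chi_u-\chi_v|\,d_\Sigma\dx.
\end{align}
At $t=0$ these are evaluated on the initial data, with
$V_0:=|\nabla\chi_u^0|\llcorner\Om\otimes\delta_{\nabla\chi_u^0/|\nabla\chi_u^0|}$.

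This covers the functionals of~\cite{HM}. Every extension as
in~\cite[Definition~2]{HM} is admissible, and by~\eqref{eq:gauss} below
\eqref{eq:E} is then their relative entropy. Their bulk error has a weight
$|\vartheta|$ in place of $d_\Sigma$. By~\cite[Definition~3]{HM} this weight is
Lipschitz, vanishes on $\Sigma$, and is at least $c\min\{1,d_\Sigma\}$, so it is
comparable to $d_\Sigma$.

\begin{lemma}[Coercivity]\label{lem:coer}
An admissible extension satisfies $\dv\xi=-H$ on $I_v$ and
\begin{equation}\label{eq:coer}
c\big(|s-\xi|^2+d_I^2\big)\le 1-s\cdot\xi\le C\big(|s-\xi|^2+d_I^2\big)
\qquad\text{for all }s\in\Ss.
\end{equation}
The relative entropies formed with any two admissible extensions are comparable.
\end{lemma}

\begin{proof}
The nonnegative function $1-|\xi|^2$ vanishes on $I_v(t)$. Hence its gradient
vanishes on $I_v(t)\cap\Om$, and by continuity on $I_v(t)$. It follows that
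$n\cdot(\nabla\xi)n=0$ there, so $\dv\xi=\dv_{I_v}n=-H$. Since the gradient is
Lipschitz, it also follows that $c\,d_I^2\le1-|\xi|^2\le Cd_I^2$. Now
\eqref{eq:coer} is a consequence of
\begin{equation}\label{eq:square}
2(1-s\cdot\xi)=|s-\xi|^2+(1-|\xi|^2).
\end{equation}
Two admissible extensions differ by $O(d_I)$, so~\eqref{eq:coer} gives the last
claim.
\end{proof}

The estimate~\eqref{eq:stab} rests on the next three statements, which are proved
in Section~\ref{sec:proofs}. We abbreviate $w:=u-v$ and $A:=\nabla v$.

\begin{proposition}[Relative entropy inequality]\label{prop:rei}
Let $\xi\in C^1(\cOm\times[0,T])$ be an admissible extension. For almost every
$\tau\in[0,T]$,
\begin{equation}\label{eq:rei}
\begin{aligned}
&E(\tau)-E(0)+2\mu\intt\into|\sym w|^2\dx\dt\\
&\le\intt\into(\chi_u-\chi_v)\,w\cdot
\big(\sigma\nabla\dv\xi-(\rho^+-\rho^-)D_tv\big)\dx\dt\\
&\quad-\intt\into\rho_u\,w\cdot Aw\dx\dt
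-\sigma\intt\int s\cdot\big(D_t\xi+A(s-\xi)\big)\dV\dt.
\end{aligned}
\end{equation}
\end{proposition}

\begin{lemma}[Growth of the bulk error]\label{lem:bulk}
For almost every $\tau\in[0,T]$,
\[
E_{\mathrm{vol}}(\tau)\le E_{\mathrm{vol}}(0)+C\int_0^\tau E_{\mathrm{vol}}\dt
+\intt\into|\chi_u-\chi_v||w|\dx\dt.
\]
\end{lemma}

\begin{lemma}[Weighted estimate]\label{lem:slice}
For all $t\in[0,T]$, $\delta>0$, $g\in H^1(\Om;\R^d)$ and measurable
$f\colon\Om\to[0,1]$,
\[
\into f|g|\dx\le\frac C\delta\into f\,d_\Sigma(\cdot,t)\dx+\delta\|g\|_{H^1(\Om)}^2.
\]
\end{lemma}

\subsection{Existence of a transported extension}
The geometric input is the following result, proved in Section~\ref{sec:xi}.

\begin{proposition}\label{prop:xi}
For $d\in\{2,3\}$, every strong solution has a transported admissible extension
on $[0,T]$.
\end{proposition}

\subsection{Strong and varifold solutions}\label{sub:def}
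We write $[F]_0^\tau:=F(\tau)-F(0)$, with $F(0)$ evaluated on the initial data.
Both notions of solution involve, for a pair $(\chi,u)$ and a surface tension
functional $S_t$, the identities
\begin{align}
\label{eq:T}
\Big[\into\chi\varphi\dx\Big]_0^\tau
&=\intt\into\chi\,(\pt\varphi+u\cdot\nabla\varphi)\dx\dt,\\
\label{eq:M}
\Big[\into\rho(\chi)u\cdot\eta\dx\Big]_0^\tau
&=\intt\into\rho(\chi)u\cdot\big(\pt\eta+(u\cdot\nabla)\eta\big)\dx\dt\\
\nonumber
&\quad-2\mu\intt\into\sym u:\sym\eta\dx\dt+\sigma\int_0^\tau S_t(\eta)\dt.
\end{align}
They are required for almost every $\tau$, all $\varphi$ smooth up to the
boundary, and all solenoidal tangential $\eta$ of the regularity specified below.

\begin{definition}[Strong solution]\label{def:strong}
A pair $(\chi_v,v)$ is a \emph{strong solution} on $[0,T_s)$ if the following
holds on $[0,T]$ for every $T<T_s$.
\begin{itemize}
\item The function $\chi_v(\cdot,t)$ is the indicator of an open set
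$\Om_v^+(t)\subset\Om$, which the interface
$I_v(t):=\overline{\partial\Om_v^+(t)\cap\Om}$ separates from
$\Om_v^-(t):=\Om\setminus\overline{\Om_v^+(t)}$. The set $I_0:=I_v(0)$ is a compact
$C^3$ hypersurface with (possibly empty) boundary $I_0\cap\partial\Om$, and
$n\cdot\nu=0$ on $I_v(t)\cap\partial\Om$ for all $t$.
\item There are $C^3$ diffeomorphisms $\psi_t$ of $\cOm$ with $\psi_0=\Id$,
$\sup_t\|\psi_t\|_{W^{3,\infty}}<\infty$ and $\pt\psi\in C([0,T];C^1(\cOm))$, which
map $\Om_v^+(0)$ onto $\Om_v^+(t)$ and $I_0$ onto $I_v(t)$.
\item The velocity $v\in W^{1,\infty}([0,T];W^{1,\infty}(\Om;\R^d))$ is solenoidal
and tangential. Off $I_v$ it is $C^2$ in space, with $\nabla^2v$ bounded uniformly
in space and time.
\item The pair satisfies~\eqref{eq:T} and~\eqref{eq:M} for smooth $\eta$, with
$S_t(\eta)=\int_{I_v(t)}Hn\cdot\eta\dd S$.
\end{itemize}
\end{definition}

Strong solutions in the sense of~\cite[Definitions~9 and~10]{HM} have these
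properties. The further conditions listed there, such as the higher-order
compatibility condition at contact points, will not be needed. The next
definition is~\cite[Definition~11]{HM}, which adapts that of~\cite{Abels}.

\begin{definition}[Varifold solution]\label{def:var}
Let $\chi_u^0\in\BV(\Om;\{0,1\})$ and let $u^0\in L^2(\Om;\R^d)$ be solenoidal. A
\emph{varifold solution} on $[0,T_w)$ consists of
$\chi_u\in L^\infty(0,T_w;\BV(\Om;\{0,1\}))$, a solenoidal tangential field
$u\in L^\infty(0,T_w;L^2)\cap L^2(0,T_w;H^1)$, and a bounded weakly measurable
family $(V_t)$ of nonnegative measures on $\cOm\times\Ss$, subject to the
following conditions.
\begin{itemize}
\item The pair $(\chi_u,u)$ satisfies~\eqref{eq:T} and~\eqref{eq:M} for $\eta$
smooth in time with values in $C^1(\cOm)\cap\bigcap_{q\ge2}W^{2,q}(\Om)$, where
$S_t(\eta)=-\int(\Id-s\otimes s):\nabla\eta\dV$.
\item For almost every $\tau$,
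\begin{equation}\label{eq:energy}
\Big[\into\tfrac12\rho_u|u|^2\dx+\sigma\int1\dV\Big]_0^\tau
\le-2\mu\intt\into|\sym u|^2\dx\dt.
\end{equation}
\item For almost every $t$ and all smooth tangential $B$, one has
$\int s\cdot B\dV=\into B\cdot\mathrm{d}\nabla\chi_u$.
\end{itemize}
\end{definition}

\subsection{Notation and standard facts}
We use the convention $(\nabla v)a=(a\cdot\nabla)v$. The wall normal is extended to
a field $\nu\in C_c^\infty(\R^d;\R^d)$ with $|\nu|\le1$. Constants $c,C>0$ may
depend on $\Om$, $\rho^\pm$, $\mu$, $\sigma$, $T$, the strong solution and $\xi$,
but never on the varifold solution. As $\Om$ is smooth and bounded,
$W^{1,\infty}(\Om)$ consists of the Lipschitz functions on $\cOm$, and Korn's
inequality $\|w\|_{H^1}\le C(\|w\|_{L^2}+\|\sym w\|_{L^2})$ holds. We also use
three routine approximation facts.

First, by extension and mollification,~\eqref{eq:T} holds for all Lipschitz
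$\varphi$. Since the velocity is solenoidal and tangential, it also holds with $1$,
and hence with $\rho(\chi)$, in place of $\chi$.

Second, smooth solenoidal tangential fields are dense in the space $\mathcal V$
of solenoidal tangential $H^1$ fields. Indeed, one approximates by smooth fields
and applies the Helmholtz projection, which is bounded on every $H^k(\Om)$.

Third, for $t=0$, for almost every $t>0$, and for all Lipschitz tangential $B$,
\begin{equation}\label{eq:gauss}
\int s\cdot B\dV=\into B\cdot\mathrm{d}\nabla\chi_u=-\into\chi_u\dv B\dx.
\end{equation}
The second equality is the Gauss--Green formula in $\BV$, see~\cite{AFP}. The
first holds because $B$ is a uniform limit of smooth tangential fields: mollify,
and subtract the normal component multiplied by a cutoff near $\partial\Om$.

\section{Proof of main results}\label{sec:proofs}

\subsection{Properties of the strong solution}

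\begin{lemma}\label{lem:strong}
\emph{(i)} For almost every $t$, all $\eta\in\mathcal V$, and every Lipschitz
function $h$ on $\cOm$ with $h=-H$ on $I_v(t)$,
\begin{equation}\label{eq:strong}
\into\rho_vD_tv\cdot\eta+2\mu\sym v:\sym\eta-\sigma\chi_v\,\eta\cdot\nabla h\dx=0.
\end{equation}

\emph{(ii)} We have $\sup_t\|v(\cdot,t)\|_{W^{2,\infty}(\Om)}<\infty$ and
$v\in C([0,T];C^1(\cOm))$.

\emph{(iii)} The flow $Y_t\colon\cOm\to\cOm$ of $v$ maps $\Om_v^\pm(0)$ onto
$\Om_v^\pm(t)$ and $I_0$ onto $I_v(t)$. Along its trajectories in $I_v$,
\begin{equation}\label{eq:normal}
\tfrac{\mathrm d}{\mathrm dt}n=-(\Id-n\otimes n)A^\tr n.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\eta\in\mathcal V$ be smooth and independent of time. Test~\eqref{eq:T}
for $\rho_v$ with $v\cdot\eta$, compare with~\eqref{eq:M}, and differentiate in
$\tau$. For almost every $t$ this gives
\[
\into\rho_vD_tv\cdot\eta+2\mu\sym v:\sym\eta\dx
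=\sigma\int_{I_v(t)}Hn\cdot\eta\dd S=\sigma\into\chi_v\dv(h\eta)\dx.
\]
Letting $\eta$ range over a countable dense subset of $\mathcal V$ proves (i).

(ii) Fix such a $t$. A function $h$ exists because $H(\cdot,t)$ is Lipschitz.
Thus $\mu\int\nabla v:\nabla\eta=\int F\cdot\eta$ for some $F\in L^\infty$ and all
solenoidal $\eta\in C_c^\infty(\Om)$. Choosing
$\eta=e_i\partial_j\varphi-e_j\partial_i\varphi$, we see that
$\omega_{ij}:=\partial_jv_i-\partial_iv_j$ solves
$-\mu\Delta\omega_{ij}=\partial_jF_i-\partial_iF_j$. Interior regularity for the
Laplacian gives $\omega_{ij}\in H^1_{\mathrm{loc}}$, and then
$v(\cdot,t)\in H^2_{\mathrm{loc}}$ since $\Delta v_i=\sum_j\partial_j\omega_{ij}$.
So $\nabla^2v$ has no singular part on $I_v(t)$, and its assumed bound off
$I_v(t)$ is a bound in $L^\infty(\Om)$. The continuity of
$t\mapsto v(\cdot,t)\in W^{1,\infty}$ extends this bound to all $t$ and gives the
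second claim.

(iii) By (ii), the maps $Y_t$ are volume preserving $C^1$ diffeomorphisms of
$\cOm$. Testing~\eqref{eq:T} with $\varphi_0\circ Y_t^{-1}$, $\varphi_0$ smooth,
shows that $\chi_v(Y_t(\cdot),t)=\chi_v^0$ almost everywhere. This holds for
almost every $t$, and then for all $t$ because $\chi_v\in C([0,T];L^1)$. The sets
$\Om_v^\pm(t)$ consist of the points of $\Om$ near which $\chi_v(\cdot,t)$ is almost
everywhere $1$, respectively $0$, so the first claim follows. Consequently
$n(Y_t(p),t)=a/|a|$ with $a:=(\nabla Y_t(p))^{-\tr}n(p,0)$, and
$\dot a=-A^\tr a$ gives~\eqref{eq:normal}.
\end{proof}

\subsection{Relative entropy inequality: Proof of Proposition~\ref{prop:rei}}
Extend $v$ and $\xi$ constantly in time outside $[0,T]$, and let $v_k,\xi_k$ be
their mollifications in time. These are tangential and converge in
$C([0,T];C^1(\cOm))$. Moreover $\pt v_k$ and $\nabla^2\xi_k$ converge weakly-$*$ in
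$L^\infty$, while $\pt\xi_k$ converges boundedly and pointwise on
$\cOm\times(0,T)$.

\textit{Step 1: The velocities.}
By Lemma~\ref{lem:strong}(ii), $v_k$ is a test field for the varifold solution.
Passing to the limit in~\eqref{eq:M} and using $\dv v=0$, we find
\begin{align*}
-\Big[\into\rho_uu\cdot v\dx\Big]_0^\tau
&=\intt\into-\rho_uu\cdot(D_tv+Aw)+2\mu\sym u:\sym v\dx\dt\\
&\quad-\sigma\intt\int s\cdot As\dV\dt.
\end{align*}
Testing~\eqref{eq:T} for $\rho_u$ with $\frac12|v|^2$ gives
\[
\Big[\into\tfrac12\rho_u|v|^2\dx\Big]_0^\tau=\intt\into\rho_uv\cdot(D_tv+Aw)\dx\dt.
\]
Add these two identities to~\eqref{eq:energy}. Add also the time integral
of~\eqref{eq:strong}, with $\eta=w$ and $h=\dv\xi$, to the right-hand side; this
choice of $h$ is allowed by Lemma~\ref{lem:coer}. The result is
\begin{equation}\label{eq:step1}
\begin{aligned}
&\Big[\into\tfrac12\rho_u|w|^2\dx+\sigma\int1\dV\Big]_0^\tau
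+2\mu\intt\into|\sym w|^2\dx\dt\\
&\le-\intt\into w\cdot\big((\rho_u-\rho_v)D_tv+\rho_uAw
+\sigma\chi_v\nabla\dv\xi\big)\dx\dt\\
&\quad-\sigma\intt\int s\cdot As\dV\dt.
\end{aligned}
\end{equation}

\textit{Step 2: The interfaces.}
Test~\eqref{eq:T} for $\chi_u$ with $\dv\xi_k$, apply~\eqref{eq:gauss} to $\xi_k$ and
$\pt\xi_k$, and let $k\to\infty$. This yields
\[
-\Big[\int s\cdot\xi\dV\Big]_0^\tau
=\intt\into\chi_u\,u\cdot\nabla\dv\xi\dx\dt-\intt\int s\cdot\pt\xi\dV\dt.
\]
The field $B:=(v\cdot\nabla)\xi-A\xi$ is Lipschitz in space. It is tangential,
being the Lie bracket of two tangential fields, and
$\dv B=v\cdot\nabla\dv\xi$ because $\dv v=0$. Writing $u=w+v$ and
applying~\eqref{eq:gauss} to $B$, we obtain
\[
-\Big[\int s\cdot\xi\dV\Big]_0^\tau
=\intt\into\chi_u\,w\cdot\nabla\dv\xi\dx\dt-\intt\int s\cdot(D_t\xi-A\xi)\dV\dt.
\]
Adding $\sigma$ times this identity to~\eqref{eq:step1} proves~\eqref{eq:rei}.
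\qed

\subsection{The bulk error: Proof of Lemma~\ref{lem:bulk}}
Let $\vartheta:=(1-2\chi_v)\,d_\Sigma$, so that
$E_{\mathrm{vol}}=\into(\chi_u-\chi_v)\vartheta\dx$. This function is $1$-Lipschitz
in space, since every segment joining the two phases meets $\Sigma(t)$.

Let $L$ be a spatial Lipschitz constant of $v$. For $y\ne z$, the function
$t\mapsto\log|Y_t(y)-Y_t(z)|$ is $L$-Lipschitz. Take the infimum over
$z\in\Sigma(0)$ and recall that $Y_t(\Sigma(0))=\Sigma(t)$. It follows that
$t\mapsto\log d_\Sigma(Y_t(y),t)$ is $L$-Lipschitz for $y\notin\Sigma(0)$. Since the
sign of $\vartheta$ is constant along trajectories, $\vartheta$ is Lipschitz in
space and time, with $|D_t\vartheta|\le L|\vartheta|$ almost everywhere.

Test~\eqref{eq:T} for both solutions with $\vartheta$ and subtract. Because
$\into\chi_vw\cdot\nabla\vartheta\dx=\into w\cdot\nabla\min\{\vartheta,0\}\dx=0$, we get
\[
[E_{\mathrm{vol}}]_0^\tau
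=\intt\into(\chi_u-\chi_v)(D_t\vartheta+w\cdot\nabla\vartheta)\dx\dt,
\]
and the lemma follows. \qed

\subsection{The weighted estimate: Proof of Lemma~\ref{lem:slice}}
Up to the value of $C$, the assertion is invariant under bi-Lipschitz changes of
variables. Using $\psi_t$, we may thus assume $t=0$. Every point of $\cOm$ has a
neighborhood in $\cOm$ which is a box $Q$ in suitable $C^1$ coordinates $y$, with
$\Sigma(0)$ contained in the union of the hyperplanes $\{y_i=0\}$. At a contact
point, take local defining functions of $I_0$ and $\partial\Om$ as the first two
coordinates. After shrinking the box, $d_\Sigma\ge c\min_i|y_i|$ on $Q$. By
compactness it suffices to prove the estimate on $Q$, with $\min_i|y_i|$ in place
of $d_\Sigma$.

For $\lambda>0$, the bound $0\le f\le1$ implies
\[
f|g|\le\lambda f\min_i|y_i|+\sum_{i=1}^d\big(|g|-\lambda|y_i|\big)_+.
\]
On almost every segment $\ell$ crossing $Q$ in the $i$-th direction,
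$M:=\sup_\ell|g|$ satisfies $M^2\le C\int_\ell|g|^2+|\partial_ig|^2\dd y_i$, and
\[
\int_\ell\big(|g|-\lambda|y_i|\big)_+\dd y_i
\le\int_\R\big(M-\lambda|y_i|\big)_+\dd y_i=\frac{M^2}{\lambda}.
\]
Integrate over the other variables and choose $\lambda=C/\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:coer} we may assume that $\xi$ is the transported extension of
Proposition~\ref{prop:xi}. With $e:=s-\xi$ and $R$ as in~\eqref{eq:transported}, the
last integrand in~\eqref{eq:rei} is
\begin{align*}
s\cdot(D_t\xi+Ae)&=\tfrac12D_t|\xi|^2+e\cdot(D_t\xi+A^\tr\xi)+e\cdot Ae\\
&=\tfrac12D_t|\xi|^2+e\cdot R+(e\cdot\xi)(\xi\cdot A\xi)+e\cdot Ae.
\end{align*}
Since $2e\cdot\xi=(1-|\xi|^2)-|e|^2$, identity~\eqref{eq:square} gives
$|e\cdot\xi|\le1-s\cdot\xi$. By~\eqref{eq:transported} and~\eqref{eq:coer}, all four
terms are therefore bounded in modulus by $C(1-s\cdot\xi)$.

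Put $\mathcal E:=E+E_{\mathrm{vol}}$. As $A$, $D_tv$ and $\nabla\dv\xi$ are bounded,
Proposition~\ref{prop:rei} and Lemma~\ref{lem:bulk} imply
\[
\mathcal E(\tau)+2\mu\intt\into|\sym w|^2\dx\dt
\le\mathcal E(0)+C\int_0^\tau\mathcal E\dt+C\intt\into|\chi_u-\chi_v||w|\dx\dt.
\]
By Lemma~\ref{lem:slice} and Korn's inequality, for $\delta\in(0,1]$,
\[
\into|\chi_u-\chi_v||w|\dx\le\frac C\delta\,\mathcal E+C\delta\into|\sym w|^2\dx.
\]
For small $\delta$ the last term is absorbed, and Gronwall's lemma
gives~\eqref{eq:stab}. Estimate~\eqref{eq:stab2} follows from~\eqref{eq:stab}
and Lemma~\ref{lem:initial} in the appendix, which concerns only the initial data.

Suppose now that the initial data agree. Then $\mathcal E(0)=0$, so
$\mathcal E(t)=0$ for almost every $t\in[0,T]$. At such times $\chi_u=\chi_v$ and
$u=v$ almost everywhere. By~\eqref{eq:coer}, $V_t$ is concentrated on
$\{(x,n(x,t)):x\in I_v(t)\}$. For $\varphi\in C^1(\cOm)$, formula~\eqref{eq:gauss}
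with $B=\varphi\xi$ then gives
\[
\int\varphi\dV=\int\varphi\,s\cdot\xi\dV
=\into\varphi\,\xi\cdot\mathrm d\nabla\chi_v=\into\varphi\dd|\nabla\chi_v|.
\]
This identifies $V_t$. Since $T<T_s$ was arbitrary,~\eqref{eq:unique} follows.
\qed

\section{Extension of the interface normal: Proof of Proposition~\ref{prop:xi}}
\label{sec:xi}

\textit{Step 1: Coordinates which respect the wall.}
Choose a tangential field $Z\in C_c^\infty(\R^d;\R^d)$ with $Z\cdot n(\cdot,0)>0$ on
$I_0$. Near an interior point $p$ of $I_0$ the constant field $n(p,0)$ has these
properties, and near a contact point $p$ so does $(\Id-\nu\otimes\nu)n(p,0)$. A
finite sum of such fields, multiplied by nonnegative cutoffs, gives $Z$.

The flow $\Phi_r$ of $Z$ preserves $\Om$, $\partial\Om$ and $\R^d\setminus\cOm$. As
$Z$ is transversal to the compact hypersurface $I_0$, the inverse function theorem
shows that $(p,r)\mapsto\Phi_r(p)$ is a $C^3$ diffeomorphism of
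$I_0\times[-r_0,r_0]$ onto a neighborhood of $I_0$ in $\cOm$, provided $r_0>0$ is
small. (At a contact point, apply the theorem to a continuation of $I_0$ across
$\partial\Om$. The added piece lies outside $\cOm$, and so do its trajectories.)
Define
\[
X(p,r,t):=\psi_t(\Phi_r(p)),\qquad U(t):=X\big(I_0\times(-r_0,r_0)\times\{t\}\big),
\]
and decrease $r_0$ so that $|\nu(X(p,r,t))-\nu(X(p,0,t))|\le\frac12$ throughout. We
regard $(p,r)$ as functions of $(x,t)$ for $x\in U(t)$.

The matrix $\nabla\psi$ is continuous and invertible on the compact set
$\cOm\times[0,T]$, so the $\psi_t$ are uniformly bi-Lipschitz. Together with the
other assumptions on $\psi$, this yields the following, uniformly in $t$.
\begin{itemize}
\item[(a)] $X(p,0,t)\in I_v(t)$, and $X(p,r,t)\in\partial\Om$ if and only if
$p\in\partial\Om$.
\item[(b)] $c\,d_I\le|r|\le Cd_I$ in $U(t)$, and $d_I\ge c$ in $\cOm\setminus U(t)$.
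\item[(c)] $X$ and $(p,r)$ are $C^1$ in all variables and bounded in $C^3$ in
space. Moreover $\pt X=(\pt\psi)(\Phi_r(p),t)$ is Lipschitz in $r$.
\item[(d)] $m(p,t):=n(\psi_t(p),t)$ is $C^1$ on $I_0\times[0,T]$ and bounded in
$C^2(I_0)$.
\end{itemize}
For (d), note that $m$ is the normalization of $(\nabla\psi_t(p))^{-\tr}n(p,0)$, and
that $\nabla^2\psi$ is continuous in $(x,t)$ by the $C^3$ bound and the
Arzel\`a--Ascoli theorem.

\textit{Step 2: Definition and admissibility of $\xi$.}
Fix $\zeta\in C_c^\infty(-r_0,r_0)$ with $\zeta(0)=1$ and
$0\le\zeta(r)\le1-r^2/r_0^2$; in particular $\zeta'(0)=0$. For $x=X(p,r,t)\in U(t)$
put $\bar x:=X(p,0,t)$ and
\begin{equation}\label{eq:xi}
\hat\xi:=m-\big((\nu(x)-\nu(\bar x))\cdot m\big)\,\nu(x),
\qquad \xi(x,t):=\zeta(r)\,\frac{\hat\xi}{|\hat\xi|}.
\end{equation}
Set $\xi:=0$ outside $U(t)$. The choice of $r_0$ ensures $|\hat\xi|\ge\frac12$.

By (c) and (d), $\xi$ belongs to $C^1(\cOm\times[0,T])$ and is bounded in $C^2$ in
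space. By (b), $|\xi|\le1-c\,d_I^2$. On $I_v(t)$ we have $r=0$ and $x=\bar x$, so
$\xi=n$. If $x\in U(t)\cap\partial\Om$, then $\bar x\in I_v(t)\cap\partial\Om$ by (a).
The angle condition gives $\nu(\bar x)\cdot m=0$, and so
$\hat\xi=m-(\nu(x)\cdot m)\nu(x)$ is orthogonal to $\nu(x)$. Hence $\xi$ is
admissible.

\textit{Step 3: The transport conditions.}
Outside $U(t)$ both expressions in~\eqref{eq:transported} vanish. Inside, let $g$
be a $C^1$ function and write $\tilde g(p,r,t):=g(X(p,r,t),t)$. By the chain rule,
at the point $x=X(p,r,t)$,
\begin{equation}\label{eq:chain}
D_tg=\pt\tilde g+\big((v-\pt X)\cdot\nabla\big)g.
\end{equation}
We claim that for $g=r$ and $g=\xi$ the right-hand side is Lipschitz in $r$,
uniformly in $(p,t)$. For the second term this follows from (c) and the bounds on
$\nabla v$ and $\nabla^2g$. The first term vanishes if $g=r$. If $g=\xi$, then
by~\eqref{eq:xi} $\tilde g$ is a smooth function of
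\[
r,\qquad X(p,r,t),\qquad X(p,0,t),\qquad m(p,t).
\]
These four quantities and their time derivatives are bounded and Lipschitz in
$r$; the last two do not depend on $r$ at all. This proves the claim.

As $\nabla v$ is Lipschitz in space by Lemma~\ref{lem:strong}(ii), both $D_tr$ and
the residual $R$ are Lipschitz in $r$. Both vanish at $r=0$. Indeed, by
Lemma~\ref{lem:strong}(iii) the trajectory of $v$ through a point of $I_v$ stays in
$I_v$, so that along it $r=0$ and $\xi=n$ obeys~\eqref{eq:normal}. Therefore
\[
|R|\le C|r|,\qquad
\big|D_t|\xi|^2\big|=2\,\zeta(r)\,|\zeta'(r)|\,|D_tr|\le Cr^2.
\]
In view of (b), this is~\eqref{eq:transported}. \qed

\appendix
\section{Stability without the initial bulk error}\label{app}

We first show that the initial bulk error is redundant when the initial phases
are close, which gives~\eqref{eq:stab2}. We then show that it cannot be omitted in
general.

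\begin{lemma}\label{lem:initial}
There are $C,\varepsilon>0$ such that $E_{\mathrm{vol}}(0)\le CE(0)$ whenever
$\|\chi_u^0-\chi_v^0\|_{L^1(\Om)}\le\varepsilon$.
\end{lemma}

\begin{proof}
We work at $t=0$, with $\xi$ and $r$ from Section~\ref{sec:xi}, and put
$f:=|\chi_u^0-\chi_v^0|$. By~\eqref{eq:coer},
$\into d_I^2\dd|\nabla\chi_u^0|\le CE(0)$. The field $B:=r^2\xi$, extended by zero,
is Lipschitz and tangential, and $|B|\le Cd_I^2$. Hence
\[
\into(\chi_v^0-\chi_u^0)\dv B\dx=\into B\cdot\mathrm d\nabla\chi_u^0\le CE(0).
\]
Since $Z$ points into $\Om_v^+(0)$, we have $(\chi_v^0-\chi_u^0)\,r=f|r|$ in $U(0)$
and $\xi\cdot\nabla r>0$ on $I_0$. As $\dv B=r\,(2\xi\cdot\nabla r+r\dv\xi)$, the
integrand on the left is at least $cfd_I$ on $\{d_I<d_0\}$, for some $d_0>0$. Thus
\[
E_{\mathrm{vol}}(0)\le C\into fd_I\dx\le CE(0)+C\int_{\Om\cap\{d_I\ge d_0\}}f\dx.
\]
Cover $\Om\cap\{d_I\ge d_0\}$ by finitely many connected Lipschitz domains
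$G_j\subset\Om$ at positive distance from $I_0$, and let
$\varepsilon:=\frac12\min_j|G_j|$. On $G_j$ the function $\chi_v^0$ is constant, and
$f$ is an indicator function with mean at most $\frac12$. The Poincar\'e inequality
in $\BV$, see~\cite{AFP}, gives
$\int_{G_j}f\dx\le C|\nabla\chi_u^0|(G_j)\le CE(0)$.
\end{proof}

\textit{A counterexample for distant initial phases.}
Let $\Om=B_1\subset\R^2$, $\Om_v^+(t)=B_{1/2}$ and $\rho^+\ne\rho^-$. Consider fields
$g\,x^\perp$, with $g$ a function of $\varrho=|x|$ and $t$. They are solenoidal and
tangent to all circles about the origin, and their viscous stress on $\partial\Om$
vanishes if $\partial_\varrho g=0$ there. Their convective term $-g^2x$, multiplied
by a radial density, is a gradient. Finally
$\Delta(gx^\perp)=(\mathcal Lg)x^\perp$, where
$\mathcal L=\partial_\varrho^2+\frac3\varrho\partial_\varrho$ is the radial Laplacian
of $\R^4$.

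Let $f\not\equiv0$ be a radial Neumann eigenfunction of
$-\mu\mathcal Lf=\lambda\rho_vf$ in the unit ball of $\R^4$, with $\lambda>0$. It
belongs to $W^{2,\infty}$ and is smooth off $\{\varrho=\frac12\}$. The circle has
constant curvature, so $S_t$ vanishes on solenoidal fields. Hence
$v:=e^{-\lambda t}fx^\perp$ gives a strong solution, also in the sense of~\cite{HM}.
Next, let $g$ solve the Neumann problem for $\rho^-\pt g=\mu\mathcal Lg$ with
$g(\cdot,0)=f$. Then $\chi_u:=0$, $V:=0$ and $u:=gx^\perp$ form a varifold solution,
with equality in~\eqref{eq:energy}.

For every choice of $\xi$ we have $E(0)=0$. If the inequality in~\eqref{eq:stab2}
held, then $g=e^{-\lambda t}f$ on $(0,T)$. Comparing the two equations would give
$\lambda(\rho^+-\rho^-)f=0$ for $\varrho<\frac12$. Uniqueness for the ordinary
differential equation satisfied by $f$ would then force $f\equiv0$, a
contradiction.

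\end{document}
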